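\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bounds for the $\ell$-torsion: a short proof]{A short proof of Widmer's bounds for the $\ell$-torsion in class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
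We give a short proof, from classical results alone, of Widmer's bound for the $\ell$-torsion in the class groups of almost all quintic and non-$D_4$ quartic fields. The small primes that are needed come from a single sum of squares, formed with an explicit monomial character that equals $-1$ on every permutation without fixed points. The proof uses no asymptotic count of fields, no induction theorem for characters, no form of Chebotarev's theorem, and nothing about zeros of $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

In this article we give a short proof of the main theorem of Widmer \cite{Widmer}, which bounds the $\ell$-torsion subgroup $Cl_K[\ell]$ of the class group for most number fields $K$ of degree $4$ or $5$.

Throughout, $d\in\{4,5\}$, $\ell\geq 1$ is an integer, and $X\geq 2$. Implied constants are absolute unless a dependence is shown or announced. Number fields lie in a fixed algebraic closure of $\IQ$. We write $D_K$ for the absolute value of the discriminant of $K$, and $\Kt$ for its normal closure. We call $K$ \emph{primitive} if its only proper subfield is $\IQ$. Every quintic field is primitive, and a quartic field is primitive, abelian, or a $D_4$-field (that is, $\Gal(\Kt/\IQ)$ is dihedral of order $8$).

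By a theorem of Landau (see \cite[Ch.~XVI, \S1]{Lang}), the class number and the regulator of a field of degree $d$ satisfy
\begin{equation}\label{landau}
h_KR_K\ll_\eps D_K^{1/2+\eps}.
\end{equation}
This gives the trivial exponent $1/2+\eps$ for $\#Cl_K[\ell]$. Ellenberg and Venkatesh \cite{EV} showed that many small prime ideals of degree one lead to a better exponent, and under GRH they saved $1/(2\ell(d-1))$. Ellenberg, Pierce, and Wood \cite{EPW} found such primes unconditionally in most fields of degree at most $5$, leaving aside the $D_4$-fields. Widmer increased the saving by observing that few fields have a generator of small height. With $\delta_0(4)=1/48$ and $\delta_0(5)=1/200$, his result \cite[Theorem 1.3]{Widmer} reads as follows.

\begin{theorem}[Widmer]\label{ThmW}
Let $d\in\{4,5\}$, $0<\gamma\leq 1/(d+1)$, and $\eps>0$. Among the fields $K$ of degree $d$ with $D_K\leq X$, quartic $D_4$-fields excluded, the bound
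$$\#Cl_K[\ell]\ll_{\ell,\gamma,\eps}D_K^{1/2-\min\{\gamma/\ell,\delta_0(d)\}+\eps}$$
holds with $O_{\ell,\gamma,\eps}\big(X^{1-\min\{\gamma/\ell,\delta_0(d)\}+\eps}+X^{\gamma(d+1)}\big)$ exceptions.
\end{theorem}

The difficulty lies in finding the small primes, and several methods are available. Widmer quotes the sieve of \cite{EPW}. It requires Bhargava's counts of quartic and quintic fields \cite{Bh4,Bh5}, refined to allow local conditions and to give uniform power-saving error terms. A second method, through zero density estimates, was developed by Pierce, Turnage-Butterbaugh, and Wood \cite{PTW}, by Thorner and Zaman \cite{TZ}, and by Lemke Oliver, Thorner, and Zaman \cite{LOTZ}. Koymans and Thorner \cite{KT} used it to bound moments of $\#Cl_K[\ell]$. One could also appeal to the recent, and much deeper, work on the quasi-Riemann hypothesis \cite{OpenAI} and its extension to all number fields (see \cite{Liu} and the work of Cureton and Thorner described there). Applications of that work to class groups are given in \cite{FSW}.

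The most direct method we know of, and the closest to ours, is that of Lemke Oliver and Smith \cite{LOS}. They prove a new induction theorem for faithful characters, derive a large sieve for monomial characters from the convexity bound, pass to short sums by H\"older's inequality, and combine this with the unconditional Chebotarev theorem. The outcome is an equidistribution theorem for almost all fields with any given Galois group.

Theorem \ref{ThmW} needs much less than equidistribution, and two observations replace all of these steps except the use of the convexity bound. First, each primitive group of degree $4$ or $5$ has an explicit monomial representation, without invariants under any nontrivial normal subgroup, whose trace is \emph{constant} on the elements without fixed points. Second, if $X^\eps$ fields each have few small primes of degree one, then most small rational primes have no factor of degree one in \emph{any} of them. On products of those primes the characters of all these fields agree exactly, which is incompatible with their orthogonality.

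This last step is modelled on Linnik's argument for the least quadratic non-residue \cite{Linnik}, as adapted to $L$-functions of higher degree by Duke and Kowalski \cite{DK}. The use of monomial representations without invariants under normal subgroups, as a substitute for Artin's conjecture, comes from \cite{TZ,LOTZ,LOS}.

The constants $\delta_0(d)$ play no role in the argument, and for primitive fields we obtain the following stronger statement.

\begin{theorem}\label{ThmP}
Let $d\in\{4,5\}$, $\gamma>0$, and $\eps>0$. Among the primitive fields $K$ of degree $d$ with $D_K\leq X$, the bound
$$\#Cl_K[\ell]\ll_{\ell,\gamma,\eps}D_K^{1/2-\gamma/\ell+\eps}$$
holds with $O_{\ell,\gamma,\eps}\big(X^{\gamma(d-1+2/\ell)}\big)$ exceptions.
\end{theorem}

We claim novelty only for the proof, since bounds of this strength also follow by combining \cite{LOS} with the work of Frei and Widmer \cite{FW}. No result from the research papers discussed above is assumed. Apart from \eqref{landau} and textbook algebraic number theory, including Artin reciprocity, we use only Chebyshev's bound $\pi(Y)\gg Y/\log Y$, the divisor bound, and the convexity bound \eqref{convexity} for Hecke $L$-functions.

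\section{The key lemma}

Let $M_K(Y)$ be the number of primes $p\leq Y$ that do not divide $D_K$ and are the norm of a prime ideal of $\OO_K$. The next proposition merges the key lemma of Ellenberg and Venkatesh \cite[Lemma 2.3]{EV} with Widmer's count of small generators, in the sharper form due to Frei and Widmer \cite{FW}. The ideas are theirs, and we include a complete proof.

\begin{proposition}\label{key}
Let $Y\geq1$ and $\eps>0$. With $O(Y^{\ell(d-1)+2})$ exceptions, every primitive field $K$ of degree $d$ satisfies
$$M_K(Y)\cdot\#Cl_K[\ell]\ll_\eps D_K^{1/2+\eps}.$$
\end{proposition}

\begin{proof}
Let $\sigma$ run over the $d$ embeddings of $K$ in $\IC$. The homomorphism
$$\Log\alpha=\Big(\log|\sigma\alpha|-\tfrac1d\log|N_{K/\IQ}\,\alpha|\Big)_\sigma$$
maps $K^\times$ into $V=\{x\in\IR^d;\ x_\sigma=x_{\bar\sigma},\ \sum_\sigma x_\sigma=0\}$, and the torus $V/\Log\OO_K^\times$ has volume $\ll R_K$. Let $U$ be the image in this torus of $\{x\in V;\ \max_\sigma|x_\sigma|\leq1\}$. Two points of the latter set with the same image differ by $\Log u$, where $u$ is a unit whose conjugates all have modulus at most $e^2$. There are $O(1)$ such algebraic integers of degree at most $d$, so $U$ has volume $\gg1$.

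For each prime $p$ counted by $M_K(Y)$ choose a prime ideal $\pp$ of norm $p$. The ideals $\pp^\ell$ lie in at most $h_K/\#Cl_K[\ell]$ classes. Hence there is an ideal $\mathfrak a$ such that, for at least $M_K(Y)\#Cl_K[\ell]/h_K$ of these primes, $\pp^\ell=\alpha_p\mathfrak a$ with $\alpha_p\in K^\times$. If the translates $\Log\alpha_p+U$ are pairwise disjoint, then comparing volumes gives $M_K(Y)\#Cl_K[\ell]\ll h_KR_K$, and \eqref{landau} yields the claimed bound.

Otherwise there are primes $p\neq q$, both at most $Y$, and a unit $u$ such that $\alpha=u\alpha_p/\alpha_q$ satisfies
$$\alpha\OO_K=(\pp\qq^{-1})^\ell,\qquad |\sigma\alpha|\leq e^2(p/q)^{\ell/d}\quad\text{for all }\sigma.$$
As $p$ is unramified, there is a prime ideal above $p$ other than $\pp$, and there $\alpha$ has valuation zero. So $\alpha\notin\IQ$, and $K=\IQ(\alpha)$. The polynomial
$$q^\ell\prod_\sigma(x-\sigma\alpha)=q^\ell x^d+\cdots\pm p^\ell$$
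has coefficients $\ll\max\{p,q\}^\ell\leq Y^\ell$. They lie in $\IZ$, because the product of the $\sigma\alpha$ over any set of embeddings belongs to $\prod_\sigma(\sigma\qq)^{-\ell}\OO_{\Kt}=q^{-\ell}\OO_{\Kt}$. There are $O(Y^{\ell(d-1)+2})$ such polynomials, and each accounts for at most $d$ fields.
\end{proof}

\section{The main proposition}

We now show that $M_K(X^\delta)$ is rarely small. A complex representation is \emph{monomial} if it has a basis whose vectors the group permutes up to scalars.

\begin{lemma}\label{rep}
Every primitive subgroup $G$ of $S_4$ or $S_5$ has a monomial representation $\rho$, of dimension at most $34$ and with real character, such that
\begin{itemize}
\item[(a)] $\tr\rho(g)=-1$ for every permutation $g\in G$ without fixed points;
\item[(b)] no nontrivial normal subgroup of $G$ fixes a nonzero vector.
\end{itemize}
\end{lemma}

\begin{proof}
The groups $A_4$ and $S_4$ act by affine maps on $\IF_2^2$, and the groups $C_5$, $D_5$, and $F_{20}$ act by affine maps on $\IF_5$. In these cases let $\rho$ be the space of complex functions with sum zero on the $d$ points. The nontrivial additive characters form a basis, and $\chi(ax+b)=\chi(b)\chi(ax)$ shows that $\rho$ is monomial. The trace of $g$ is its number of fixed points minus one, which gives (a). A nontrivial normal subgroup of a primitive group is transitive, which gives (b).

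The remaining groups are $A_5$ and $S_5$. Let $C\subset S_5$ be a subgroup of order $5$, let $\chi$ be a nontrivial character of $C$, and let $\rho$ be the restriction to $G$ of
$$\textstyle\bigwedge^2\IC^5\ \oplus\ \Ind_C^{S_5}\chi .$$
This is monomial of dimension $10+24$, with basis vectors $e_i\wedge e_j$ for $i<j$ and $t\otimes1$ for $t$ in a set of representatives of $S_5/C$. Like every character of $S_5$, its character is real. A permutation without fixed points has cycle type $(2,3)$ or $(5)$. On type $(2,3)$ the two summands have traces $-1$ and $0$. On type $(5)$ they have traces $0$ and $\sum_{1\neq c\in C}\chi(c)=-1$. This proves (a).

Each basis vector is multiplied by a scalar other than $1$ by some element of $A_5$. For $e_i\wedge e_j$ take a double transposition that exchanges $i$ and $j$, and for $t\otimes1$ take $tct^{-1}$ with $1\neq c\in C$. So every coordinate of an $A_5$-invariant vector vanishes. Since each nontrivial normal subgroup of $G$ contains $A_5$, this proves (b).
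\end{proof}

If $K$ is primitive of degree $d$, then $\Gal(\Kt/\IQ)$ acts faithfully and primitively on the $d$ embeddings of $K$. Let $\rho_K$ be its representation from Lemma \ref{rep}. Put
$$\lambda_K(n)=\prod_{p\mid n}\tr\rho_K(\Frob_p)$$
if $n$ is squarefree and coprime to $D_K$, and $\lambda_K(n)=0$ otherwise. A prime $p\nmid D_K$ is the norm of a prime ideal of $\OO_K$ exactly when $\Frob_p$ has a fixed point. Hence
\begin{equation}\label{minusone}
\lambda_K(p)=-1\quad\text{for all but at most $M_K(Y)+\log_2D_K$ primes $p\leq Y$.}
\end{equation}

Recall that if $\psi$ is a nontrivial primitive Hecke character of finite order and conductor $\mathfrak f$ of a field $F$ of degree $m$, then $L(s,\psi)$ is entire and
\begin{equation}\label{convexity}
L(s,\psi)\ll_m D_F\,N(\mathfrak f)\,(2+|s|)^m\qquad(\Re s\geq3/4).
\end{equation}
This is a weak form of the convexity bound; see \cite{Rademacher} or \cite[Ch.~5]{IK}. It leads in the usual way (compare \cite[Section 4]{LOS}) to the following orthogonality relation.

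\begin{lemma}\label{orth}
There is an absolute constant $\kappa>0$ with the following property. If $K$ and $K'$ are primitive fields of degree $d$ with $D_K,D_{K'}\leq X$ and $\Kt\neq\Kt'$, then for $Z\geq1$
$$\sum_{n\geq1}\lambda_K(n)\lambda_{K'}(n)e^{-n/Z}\ll X^\kappa Z^{3/4}.$$
\end{lemma}

\begin{proof}
Let $E=\Kt\Kt'$, and consider the monomial representation $\tau=\rho_K\otimes\rho_{K'}$ of $\Gal(E/\IQ)$. By symmetry we may assume $\Kt\not\subset\Kt'$. Then $\Gal(E/\Kt')$ acts trivially on the second factor, and it acts on the first through a nontrivial normal subgroup of $\Gal(\Kt/\IQ)$. By Lemma \ref{rep}(b), $\tau$ has no nonzero invariant vector.

Splitting the basis lines into orbits writes $\tau$ as a sum of representations induced from one-dimensional characters $\psi_i$ of subgroups $\Gal(E/F_i)$. No $\psi_i$ is trivial, since $\tau$ has no invariants. By Artin reciprocity \cite[Ch.~VII, \S10]{Neukirch}, $L(s,\tau)=\prod_iL(s,\psi_i)$ is therefore a product of $O(1)$ entire Hecke $L$-functions. Their conductors satisfy
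$$D_{F_i}N(\mathfrak f_i)\leq D_E\leq X^{2[E:\IQ]}.$$
The first inequality follows from the conductor-discriminant formula. The second holds because the root discriminant of a compositum is at most the product of the root discriminants, and $E$ is a compositum of $2d$ fields of root discriminant at most $X^{1/d}$. As $[E:\IQ]\leq120^2$, we get $L(s,\tau)\ll(X(2+|s|))^{O(1)}$ for $\Re s\geq3/4$ from \eqref{convexity}.

For $\Re s>1$ we have
$$\Phi(s):=\sum_{n\geq1}\frac{\lambda_K(n)\lambda_{K'}(n)}{n^s}=L(s,\tau)\prod_p\frac{1+\lambda_K(p)\lambda_{K'}(p)p^{-s}}{L_p(s,\tau)},$$
where $L_p$ denotes the Euler factor at $p$. If $p\nmid D_KD_{K'}$, then $\lambda_K(p)\lambda_{K'}(p)=\tr\tau(\Frob_p)$, so for $\Re s>1/2$ the factor at $p$ is $1+O(p^{-2\Re s})$. The other factors, at most $2\log_2X$ in number, are $O(1)$ there. Thus $\Phi$ is holomorphic for $\Re s>1/2$, and $\Phi(s)\ll(X(2+|s|))^\kappa$ for $\Re s\geq3/4$, with $\kappa$ absolute. By Mellin inversion and a shift of the contour, the sum in the lemma equals
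\[
\frac1{2\pi i}\int_{\Re s=3/4}\Phi(s)\Gamma(s)Z^s\,ds\ll X^\kappa Z^{3/4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{mainprop}
Let $\delta>0$ and $0<\eps<\delta/2$. There are $O_{\delta,\eps}(X^\eps)$ primitive fields $K$ of degree $d$ with $D_K\leq X$ and $M_K(X^\delta)<X^{\delta-2\eps}$.
\end{proposition}

\begin{proof}
In this proof implied constants may depend on $\delta$ and $\eps$. By Hermite's theorem we may take $X$ large. A normal closure has $O(1)$ subfields, so it suffices to rule out the existence of $J=\lceil X^\eps\rceil$ such fields $K_1,\dots,K_J$ with distinct normal closures. Suppose they exist. Put $k=\lceil4(\kappa+1)/\delta\rceil$ and $Z=X^{k\delta}$, so that $X^\kappa Z^{3/4}\leq Z/X$, and consider
$$S=\sum_{n\geq1}\Big(\sum_{j=1}^J\lambda_{K_j}(n)\Big)^2e^{-n/Z}.$$

By \eqref{minusone}, at most $J(X^{\delta-2\eps}+\log_2X)\ll X^{\delta-\eps}$ primes $p\leq X^\delta$ fail to satisfy
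$$\lambda_{K_1}(p)=\cdots=\lambda_{K_J}(p)=-1.$$
By Chebyshev's bound, $\gg X^\delta/\log X$ primes $p\leq X^\delta$ do satisfy it. If $n$ is a product of $k$ distinct such primes, then $n\leq Z$ and the inner sum in $S$ equals $(-1)^kJ$. All terms of $S$ are nonnegative, so
$$S\gg J^2Z(\log X)^{-k}.$$

Now expand the square. The divisor bound gives $\lambda_{K_j}(n)^2\leq34^{2\omega(n)}\ll n^{\eps/(2k\delta)}$, where $\omega(n)$ is the number of prime factors of $n$. Hence each of the $J$ diagonal sums is $\ll ZX^{\eps/2}$. By Lemma \ref{orth}, each of the other sums is $\ll Z/X$. Therefore
$$S\ll JZX^{\eps/2}+J^2Z/X.$$
The two estimates give $(\log X)^{-k}\ll X^{-\eps/2}+X^{-1}$, which is false for large $X$.
\end{proof}

\section{Proofs of the Theorems}

\subsection{Proof of Theorem \ref{ThmP}}
Put $\delta=\gamma/\ell$. We may assume $\eps<\delta$. Apply Proposition \ref{key} with $Y=X^\delta$, and Proposition \ref{mainprop}, both with $\eps/3$ in place of $\eps$. Together they exclude
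$$\ll_{\ell,\gamma,\eps}X^{\delta(\ell(d-1)+2)}+X^{\eps/3}\ll X^{\gamma(d-1+2/\ell)}$$
fields. Every other primitive field of degree $d$ with $D_K\leq X$ satisfies
$$\#Cl_K[\ell]\ll_\eps D_K^{1/2+\eps/3}X^{-\delta+2\eps/3}\leq D_K^{1/2-\delta+\eps},$$
as required. \qed

\subsection{Proof of Theorem \ref{ThmW}}
Since $d-1+2/\ell\leq d+1$, Theorem \ref{ThmP} covers the primitive fields. Only the abelian quartic fields remain, and they are few enough to be counted among the exceptions.

Indeed, let $f_1,f_2,f_3$ be the conductors of the three nontrivial Dirichlet characters of such a field $K$, and let $f$ be their least common multiple. Any two of these characters generate the character group of $K$, so each prime power dividing $f$ divides at least two of the $f_i$. Thus $f^2\leq f_1f_2f_3=D_K$. The field is determined by two characters modulo $f$ of order dividing $4$, and there are $O(4^{\omega(f)})$ such characters. The number of abelian quartic fields with $D_K\leq X$ is therefore
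$$\ll\sum_{f\leq X^{1/2}}16^{\omega(f)}\ll X^{2/3}\leq X^{1-\delta_0(4)}.$$
This is within the number of exceptions allowed in Theorem \ref{ThmW}. \qed

\end{document}
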